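\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\spp}{\mathrm{Sup}}
\newcommand{\F}{\mathcal{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of Lower Bounds on Tropical Circuits for Maximum Weight Independent Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Korhonen's theorem that a $(\max,+)$ circuit solving maximum weight independent set on a graph of treewidth $w$ and maximum degree $d$ needs $2^{\Omega(w/d)}$ gates.
The proof has two steps.
For every independent set, the circuit supplies a tree decomposition whose large bags avoid that set and come from a list with at most two entries per gate.
On the other hand, the random greedy independent set avoids a fixed set $S$ with probability at most $2^{-|S|/d}$.
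A union bound then gives $2^{w/d-1}$ gates.
The argument needs no balanced separators, no circuit decomposition lemma, and no Local Lemma.
It also gives the treedepth lower bound for formulas, and it improves the lower bound in terms of an induced minor from $2^{\Omega(w/(d4^d))}$ to $2^{\Omega(w/d^2)}$.
\end{abstract}

\section{Introduction}
In this paper we give an elementary proof that graphs of large treewidth and small degree have no small \emph{tropical circuits} for maximum weight independent set (MWIS).
Such circuits compute with the operations $\max$ and $+$.
Following Korhonen~\cite{Kor21}, we call one an \emph{MWIS-circuit} of a graph $G$ if it reads the vertex weights of $G$ and always returns the largest weight of an independent set.
It is an \emph{MWIS-formula} if, in addition, the value of each gate is used at most once.

The model matters because standard algorithms fit into it.
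Dynamic programming over a tree decomposition traces out an MWIS-circuit of its input graph, and branching traces out an MWIS-formula.
Korhonen showed that on every single graph of bounded degree, these two methods are optimal in their models up to a polynomial.

\subsection{Our Results}
We reprove the three theorems of~\cite{Kor21}, each with a better bound.
All proofs are self-contained.
Throughout, $d \ge 1$.

\paragraph*{MWIS-Circuits and Treewidth}
The main theorem is the $2^{\Omega(w/d)}$ lower bound, which we obtain in the following form.

\begin{theorem}\label{the:tw}
An MWIS-circuit of a graph of treewidth $w$ and maximum degree $d$ has at least $2^{w/d-1}$ gates.
\end{theorem}

The explicit bound in~\cite{Kor21} is $e^{\lfloor w/4\rfloor/(6d)}/6$.
Our argument also applies when only an induced minor has small degree.

\begin{theorem}\label{the:minor}
If $G$ has an induced minor of treewidth $w$ and maximum degree $d$, then an MWIS-circuit of $G$ has at least $2^{w/(2d(d+1))-1}$ gates.
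\end{theorem}

Here the previous bound was $2^{\Omega(w/(d4^d))}$.
Korhonen derives his $2^{\Omega(w)}$ bound for planar and $H$-minor-free graphs by applying the case $d=4$ to a grid, and that derivation is unchanged.

\paragraph*{MWIS-Formulas and Treedepth}
For formulas, the same two steps give the $2^{\Omega(t/d)}$ lower bound.

\begin{theorem}\label{the:td}
An MWIS-formula of a graph of treedepth $t$ and maximum degree $d$ has at least $2^{(t-1)/d}$ gates.
\end{theorem}

\subsection{Techniques}
We keep Korhonen's overall plan, which is to show that every independent set avoids one of a few large vertex sets determined by the circuit, and that this is impossible if the sets are too few.
We replace the proofs of both halves.

For the first half, the original proof uses a theorem of Robertson and Seymour to find a vertex set without small balanced separators, and then rewrites the circuit as a sum of balanced products in the manner of Hyafil and Valiant.
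We observe instead that the part of the circuit that produces a given independent set, its \emph{parse tree}, already carries a tree decomposition of the graph.
A large bag then exists by the definition of treewidth.
The same tree also carries a treedepth decomposition, so formulas need no separate machinery.

For the second half, the original proof uses the lopsided Lov\'asz Local Lemma, once for bounded degree and again with different parameters for induced minors.
We use a union bound over a random greedy independent set, whose analysis is an induction with one displayed line.

\subsection{Related Work}
Tropical circuits as a model of dynamic programming are surveyed by Jukna~\cite{Juk15}, and the use of parse trees for lower bounds goes back to Jerrum and Snir~\cite{JS82}.
The idea of reading tree decompositions and treedepth decompositions off parse trees appears in the work of Komarath, Pandey, and Rahul~\cite{KPR20} on homomorphism polynomials.
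There the variables correspond to edges and every monomial covers the whole pattern graph.
Here a monomial covers only an independent set, so we build the bags from the supports of gates in the whole circuit.
From~\cite{Kor21} we take, besides the plan above, the observation in Lemma~\ref{lem:plus}, the pruning of clusters along shortest paths in Section~\ref{sec:minor}, and the sets $S_\ell$ of Section~\ref{sec:td}, which are his separators of gates.

Razgon~\cite{Raz16} proved a version of Corollary~\ref{cor:hit} by a union bound over a different distribution, losing a factor exponential in $d$ in the exponent; see also Bova, Capelli, Mengel, and Slivovsky~\cite{BCMS14}.
The quantity $2^{-|S|/d}$ is the potential in Beck's biased version~\cite{Bec82} of the Erd\H{o}s--Selfridge theorem~\cite{ES73} on positional games.
Lemma~\ref{lem:greedy} is a randomized form of that argument, in which one player takes a vertex and the other takes its neighbors.
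The random greedy process itself is classical; see for example~\cite{KMMS19}.

Amarilli, Capelli, Monet, and Senellart~\cite{ACMS20} proved a treewidth lower bound for DNNF circuits.
As noted in~\cite{Kor21}, it leads to another proof of Theorem~\ref{the:tw} for constant $d$, with the weaker exponent $\Omega(w/2^d)$.
Kluk and Nederlof~\cite{KN26} recently constructed particular graphs of pathwidth at most $k$ whose MWIS-circuits need $\Omega(2^k)$ gates.
Their bound is tight in the worst case, whereas the theorems above concern every graph.

\subsection{Organization}
Section~\ref{sec:prel} contains the definitions, the basic facts on parse trees, and the analysis of the greedy independent set.
Theorems~\ref{the:tw} and~\ref{the:minor} are proved in Section~\ref{sec:tw}, and Theorem~\ref{the:td} in Section~\ref{sec:td}.
Section~\ref{sec:opt} discusses optimality, and Section~\ref{sec:conc} lists what remains open.

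\section{Preliminaries}\label{sec:prel}

\subsection{Graphs}
For $X \subseteq V(G)$, the set $N[X]$ consists of $X$ and all neighbors of its vertices, and $N(X) = N[X] \setminus X$.
For a single vertex we write $N[v]$ and $N(v)$.
In a rooted tree, a node counts as its own ancestor, and two nodes are \emph{comparable} if one is an ancestor of the other.

A \emph{tree decomposition} of $G$ assigns a \emph{bag} $B_x \subseteq V(G)$ to each node $x$ of a tree, so that each edge of $G$ lies within some bag and the nodes whose bags contain any given vertex form a nonempty subtree.
The \emph{treewidth} of $G$ is the largest $w$ such that every tree decomposition has a bag with at least $w+1$ vertices.

A \emph{treedepth decomposition} of $G$ is a rooted forest on $V(G)$ in which vertices adjacent in $G$ are comparable.
The \emph{treedepth} of $G$ is the largest $t$ such that every such forest has a root-to-leaf path with at least $t$ vertices.

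\subsection{MWIS-Circuits}
A \emph{tropical circuit} for $G$ is a directed acyclic graph of \emph{gates}, one of which is the output.
An \emph{input gate} has no incoming wires and is labeled by a vertex of $G$ or by the constant $0$.
Every other gate is a \emph{max gate} or a \emph{plus gate}, and applies its operation to the values of its two \emph{children}.
The circuit is an \emph{MWIS-circuit} of $G$ if, for all real vertex weights, its output is the maximum weight of an independent set.
We will need only the weights $0$ and $1$.
We discard all gates that have no path to the output.

The \emph{support} $\spp(g)$ of a gate $g$ is the set of vertices labeling input gates that have a path (possibly trivial) to $g$.
The output of an MWIS-circuit depends on the weight of every vertex, so its support is $V(G)$.

\begin{lemma}\label{lem:plus}
In an MWIS-circuit, the supports of the two children of a plus gate are disjoint and have no edge between them.
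\end{lemma}
\begin{proof}
Suppose that $u$ in one support and $v$ in the other are equal or adjacent.
Give $u$ and $v$ weight $1$ and all other vertices weight $0$.
As no value is negative, the value of each gate is at least that of its children.
So the plus gate, and hence the output, has value at least $2$.
But no independent set weighs more than $1$.
\end{proof}

A \emph{parse tree} of an MWIS-circuit is a rooted tree grown from a copy of the output gate.
A copy of a plus gate receives copies of both of its children, and a copy of a max gate receives a copy of one of them.
Thus the leaves are copies of input gates.
Each node keeps the support that its gate has \emph{in the whole circuit}.

Supports can only shrink on the way down a parse tree, and by Lemma~\ref{lem:plus} siblings have disjoint supports.
Hence the nodes whose supports contain a vertex $v$ form a path starting at the root.
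We call the last node of this path the \emph{home} $h(v)$ of $v$.
Again by Lemma~\ref{lem:plus}, the paths of two adjacent vertices cannot branch into two siblings, so \emph{adjacent vertices have comparable homes}.

\begin{lemma}\label{lem:parse}
For every independent set $I$, an MWIS-circuit has a parse tree in which the home of each vertex of $I$ is a leaf.
\end{lemma}
\begin{proof}
Give weight $1$ to the vertices of $I$ and weight $0$ to the rest, and at each max gate choose a child of largest value.
The output $|I|$ is then the sum of the values of the leaves, which is the number of leaves labeled by vertices of $I$.
A leaf labeled $v$ is the home of $v$, so no vertex labels two leaves.
Therefore every vertex of $I$ labels one.
\end{proof}

\subsection{Hitting Vertex Sets with a Greedy Independent Set}
The \emph{random greedy independent set} of a graph is built by picking a uniformly random vertex $v$, adding it to the set, deleting $N[v]$, and repeating until no vertex is left.

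\begin{lemma}\label{lem:greedy}
Let $I$ be the random greedy independent set of a graph $G$ of maximum degree at most $d$.
Then $\Pr[I \cap S = \emptyset] \le 2^{-|S|/d}$ for every $S \subseteq V(G)$.
\end{lemma}
\begin{proof}
We use induction on $n = |V(G)|$, the case $n=0$ being trivial.
Let $s_v = |N(v) \cap S|$, so that $s_v \le d$ and $\sum_v s_v \le d|S|$.
For $I$ to avoid $S$, the first vertex $v$ must lie outside $S$, and the rest of the process must avoid the $|S| - s_v$ vertices of $S$ that survive the deletion of $N[v]$.
Since $2^x \le 1+x$ for $0 \le x \le 1$,
\[
\Pr[I \cap S = \emptyset]
\le \frac1n \sum_{v \notin S} 2^{-(|S|-s_v)/d}
\le \frac{2^{-|S|/d}}{n} \sum_{v \notin S} \Bigl(1 + \frac{s_v}{d}\Bigr)
\le 2^{-|S|/d},
\]
because the last sum is at most $(n-|S|) + |S| = n$.
\end{proof}

The union bound gives the form in which we apply this.

\begin{corollary}\label{cor:hit}
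Let $\F$ be a family of vertex sets in a graph of maximum degree at most $d$.
If every independent set is disjoint from some member of $\F$ of size at least $k$, then $|\F| \ge 2^{k/d}$.
\end{corollary}

\section{Treewidth and MWIS-Circuits}\label{sec:tw}
We now turn parse trees into tree decompositions.
This step makes no assumption on degrees.

\begin{lemma}\label{lem:bags}
Suppose that $G$ has an MWIS-circuit with $\tau$ gates.
Then there is a family $\F$ of at most $2\tau$ vertex sets with the following property.
For every independent set $I$, there is a tree decomposition of $G$ in which each nonempty bag is either of the form $N[v]$ or a member of $\F$ disjoint from $I$.
\end{lemma}
\begin{proof}
Given $I$, take the parse tree $T$ from Lemma~\ref{lem:parse}, and give each node $x$ the bag
\[
B_x \;=\; N[\spp(x)] \setminus \bigcup_{y \text{ child of } x \text{ in } T} \spp(y)
\;=\; N(\spp(x)) \cup \{v : h(v) = x\}.
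\]
The bag of a leaf is empty or of the form $N[v]$.
Any other bag is determined by a gate and, for a max gate, the choice of one of its two children.
So at most $2\tau$ sets can occur as non-leaf bags over all parse trees, and we let $\F$ consist of them.

Consider an edge $uv$, where we may assume that $h(u)$ is an ancestor of $h(v)$.
Either $h(u) = h(v)$, or $u$ lies outside $\spp(h(v))$ and has the neighbor $v$ in it.
In both cases $u,v \in B_{h(v)}$.

Consider a vertex $v$.
It belongs to $B_{h(v)}$.
If $v \in B_x$ for some $x \ne h(v)$, then $v \in N(\spp(x))$.
So $x$ is not the root, whose support is $V(G)$, and it has a parent $p$.
The vertex $v$ lies in $N[\spp(p)]$, but not in $\spp(x)$ and, by Lemma~\ref{lem:plus}, not in the support of a sibling of $x$.
Thus $v \in B_p$.
Repeating this, we climb from $x$ to $h(v)$ through bags containing $v$.
Hence these bags form a subtree with top node $h(v)$, and we have a tree decomposition.

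Finally, if $v \in I$, then the top node $h(v)$ is a leaf, so no non-leaf bag contains $v$.
\end{proof}

\subsection{Proof of Theorem~\ref{the:tw}}
Let the circuit have $\tau$ gates.
The bound is trivial if $w \le d$, so let $w > d$.
For every independent set $I$, the tree decomposition of Lemma~\ref{lem:bags} has a bag with at least $w+1 > d+1$ vertices.
This bag is too large to be of the form $N[v]$, so it is a member of $\F$ disjoint from $I$.
By Corollary~\ref{cor:hit}, $2\tau \ge |\F| \ge 2^{w/d}$. \qed

\subsection{Proof of Theorem~\ref{the:minor}}\label{sec:minor}
Let $H$ be the induced minor and let the circuit have $\tau$ gates.
Again we may assume that $w > d$.
That $H$ is an induced minor means that $G$ has disjoint nonempty connected vertex sets $X_a$ for $a \in V(H)$, called \emph{clusters}, such that distinct clusters $X_a$ and $X_b$ are joined by an edge exactly when $ab \in E(H)$.

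We first shrink the clusters.
For each edge of $H$, fix one edge of $G$ between the corresponding clusters.
In each cluster, take shortest paths within the cluster from one chosen vertex to the at most $d$ ends of fixed edges, and keep only the chosen vertex and these paths.
The smaller clusters still represent $H$.
A shortest path is induced, so it is the union of two independent sets.
Hence each cluster can now be partitioned into at most $2d$ independent sets, which we call \emph{pieces}.
Replacing all variables outside the clusters by $0$ gives an MWIS-circuit of the subgraph induced by the clusters, so we may assume that the pieces partition $V(G)$.

Let $Q$ be the graph on the pieces in which two pieces are adjacent if $G$ has an edge between them.
Its maximum degree is at most $D = 2d(d+1)$.
If $J$ is an independent set of $Q$, then the union $I$ of its pieces is independent in $G$.
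Take the tree decomposition that Lemma~\ref{lem:bags} gives for $I$.
Replacing each bag $B$ by $\{a : B \cap X_a \ne \emptyset\}$ yields a tree decomposition of $H$, since the bags meeting a connected set form a subtree and each fixed edge lies in a bag.
So some bag $B$ meets at least $w+1 > d+1$ clusters.
A set $N[v]$ meets at most $d+1$ clusters, so $B$ is a member of $\F$ disjoint from $I$.

The pieces that meet $B$ therefore form a set of more than $w$ vertices of $Q$ that is disjoint from $J$.
This set is determined by $B \in \F$, so there are at most $2\tau$ possibilities for it as $J$ varies.
Corollary~\ref{cor:hit}, applied to $Q$, gives $2\tau \ge 2^{w/D}$. \qed

\section{Treedepth and MWIS-Formulas}\label{sec:td}
In a formula, each input gate has a unique path to the output.
This lets a single gate determine a whole branch of a treedepth decomposition.

\begin{proof}[Proof of Theorem~\ref{the:td}]
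For an input gate $\ell$, let $S_\ell$ be the union of the sets $\spp(g) \setminus \spp(c)$, where $g$ ranges over the max gates on the path from $\ell$ to the output and $c$ is the child of $g$ on this path.

Given an independent set $I$, take the parse tree $T$ from Lemma~\ref{lem:parse}.
A plus gate is the home of no vertex, and a max gate $g$ with chosen child $c$ is the home of exactly the vertices of $\spp(g) \setminus \spp(c)$.
So for a leaf $\ell$ of $T$, the set $S_\ell$ consists of the vertices whose homes are proper ancestors of $\ell$.
In particular, it is disjoint from $I$.

Order the vertices with a common home arbitrarily.
Place $u$ above $v$ if $h(u)$ is a proper ancestor of $h(v)$, or if they share a home and $u$ comes first.
This defines a rooted forest on $V(G)$, and it is a treedepth decomposition because adjacent vertices have comparable homes.
So it has a root-to-leaf path with at least $t$ vertices.
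Their homes are all ancestors of one leaf $\ell$ of $T$, and $\ell$ itself is the home of at most one vertex.
Hence $|S_\ell| \ge t-1$.
By Corollary~\ref{cor:hit}, there are at least $2^{(t-1)/d}$ sets $S_\ell$, and thus at least that many input gates.
\end{proof}

\section{Optimality}\label{sec:opt}
The exponents in Theorems~\ref{the:tw} and~\ref{the:td} have the right order.
Korhonen~\cite{Kor21} gives, for all $w$ and $d$, a graph of treewidth $\Omega(w)$ and maximum degree $O(d)$ with an MWIS-formula of $d2^{w/d}$ gates.

Corollary~\ref{cor:hit} is exactly tight whenever $k = md$ for an integer $m$.
Take $m$ disjoint copies of $K_{d,d}$, and let $\F$ consist of the $2^m$ sets formed by choosing one side from each copy.
Each of them has size $k$, and every independent set avoids one of them.

\section{Conclusions and Future Work}\label{sec:conc}
We derived the treewidth and treedepth lower bounds for MWIS-circuits and MWIS-formulas from parse trees and one inequality for the greedy independent set.
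The simpler proof also loses less.
For the $5000 \times 5000$ grid, where~\cite{Kor21} obtains $10^{21}$ gates, Theorem~\ref{the:tw} gives $2^{1249} > 10^{375}$.

We do not know whether the exponent $\Omega(w/d^2)$ in Theorem~\ref{the:minor} can be raised to $\Omega(w/d)$.
We also leave open Korhonen's question of whether a $2^{\Omega(w)}$ bound holds for graphs excluding a topological minor, or even for graphs of bounded degeneracy.
Lemma~\ref{lem:bags} holds for all graphs, so it remains available for these questions.

\begin{thebibliography}{99}

\bibitem{ACMS20}
A.~Amarilli, F.~Capelli, M.~Monet, and P.~Senellart.
Connecting knowledge compilation classes and width parameters.
\emph{Theory of Computing Systems}, 64:861--914, 2020. arXiv:1811.02944.

\bibitem{Bec82}
J.~Beck.
Remarks on positional games.~I.
\emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 40:65--71, 1982.

\bibitem{BCMS14}
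S.~Bova, F.~Capelli, S.~Mengel, and F.~Slivovsky.
A strongly exponential separation of DNNFs from CNF formulas.
arXiv:1411.1995, 2014.

\bibitem{ES73}
P.~Erd\H{o}s and J.~L.~Selfridge.
On a combinatorial game.
\emph{Journal of Combinatorial Theory, Series A}, 14:298--301, 1973.

\bibitem{JS82}
M.~Jerrum and M.~Snir.
Some exact complexity results for straight-line computations over semirings.
\emph{Journal of the ACM}, 29:874--897, 1982.

\bibitem{Juk15}
S.~Jukna.
Lower bounds for tropical circuits and dynamic programs.
\emph{Theory of Computing Systems}, 57:160--194, 2015. arXiv:1406.3065.

\bibitem{KN26}
K.~Kluk and J.~Nederlof.
Lower bounds on pure dynamic programming for connectivity problems on graphs of bounded path-width.
In \emph{ICALP 2026}, LIPIcs 374, article 130. arXiv:2512.23121.

\bibitem{KPR20}
B.~Komarath, A.~Pandey, and C.~S.~Rahul.
Graph homomorphism polynomials: algorithms and complexity.
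arXiv:2011.04778, 2020.

\bibitem{Kor21}
T.~Korhonen.
Lower bounds on dynamic programming for maximum weight independent set.
In \emph{ICALP 2021}, LIPIcs 198, pages 87:1--87:14. arXiv:2102.06901.

\bibitem{KMMS19}
M.~Krivelevich, T.~M\'esz\'aros, P.~Michaeli, and C.~Shikhelman.
Greedy maximal independent sets via local limits.
arXiv:1907.07216, 2019.

\bibitem{Raz16}
I.~Razgon.
On the read-once property of branching programs and CNFs of bounded treewidth.
\emph{Algorithmica}, 75:277--294, 2016. arXiv:1411.0264.

\end{thebibliography}

\end{document}
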